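\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\xv}{\boldsymbol{x}}
\newcommand{\yv}{\boldsymbol{y}}
\newcommand{\zv}{\boldsymbol{z}}
\newcommand{\wv}{\boldsymbol{w}}
\newcommand{\dv}{\boldsymbol{d}}
\newcommand{\hv}{\boldsymbol{h}}
\newcommand{\uv}{\boldsymbol{u}}
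\newcommand{\gv}{\boldsymbol{g}}
\newcommand{\ov}{\boldsymbol{\omega}}
\newcommand{\ovh}{\widehat{\boldsymbol{\omega}}}
\newcommand{\xvh}{\widehat{\boldsymbol{x}}}
\newcommand{\xvt}{\widetilde{\boldsymbol{x}}}
\newcommand{\xvb}{\bar{\boldsymbol{x}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\xmin}{x_{\min}}
\newcommand{\xmax}{x_{\max}}
\newcommand{\hs}[1]{\|#1\|_{\rm HS}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{A Short Proof of the Minimax Rate in Coherent Imaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multilook coherent imaging system observes an image $\xv_o\in\R^n$ through the vectors $\yv_l=A_l\diag(\xv_o)\wv_l+\zv_l\in\R^m$, $l=1,\dots,L$, where $\wv_l$ is speckle noise and $\zv_l$ is additive noise of variance $\sigma_z^2$. For independent Gaussian forward operators $A_l$, Xing, Jana and Maleki showed that the largest minimax risk among image classes of complexity $k$ has order $\frac{\max(\sigma_z^4,m^2,n^2)\,k\log n}{m^2nL}$. We give a short proof of their upper and lower bounds, under weaker assumptions, that treats all sampling ratios and noise levels at once. In each direction we average a divergence between two fixed images over the forward operator, which removes the need for uniform concentration estimates. The only tail bound we use is the classical one for the spectral norm of a Gaussian matrix.
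\end{abstract}

\section{Introduction}

\subsection{Motivation and objective}

Images formed with coherent illumination, as in synthetic aperture radar and digital holography, are corrupted by a multiplicative distortion called speckle. A common remedy is to record several \emph{looks} of the same scene. This leads to the model
\begin{equation}\label{eq:model}
\yv_l=A_lX_o\wv_l+\zv_l,\qquad l=1,\dots,L,
\end{equation}
where $X_o=\diag(\xv_o)$ contains the unknown image, $\wv_l\sim N(0,I_n)$, $\zv_l\sim N(0,\sigma_z^2I_m)$, and $A_l\in\R^{m\times n}$ has i.i.d.\ $N(0,1)$ entries. Unless stated otherwise, all of these random objects are independent. The minimax risk over a class $\Cc$ of images is
\[
R_2(\Cc):=\inf_{\xvh}\sup_{\xv_o\in\Cc}\E\left[\frac{\|\xvh-\xv_o\|_2^2}{n}\right],
\]
where $\xvh$ ranges over measurable functions of the data $(A_l,\yv_l)_{l\le L}$.

\citet{XJM} determined the order of this risk. Their answer is a single formula, but their proof separates several regimes of $m$, $n$ and $\sigma_z$ and rests on a concentration inequality for a quartic polynomial in the entries of the $A_l$. Our objective is a proof that needs neither the case analysis nor that inequality.

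\subsection{Notations}

For a matrix, $\|\cdot\|_2$ is the spectral norm, $\hs{\cdot}$ is the Hilbert--Schmidt norm, and $\preceq$ is the positive semidefinite order. Squares of vectors and inequalities between vectors are entrywise, and $\one$ is the all-ones vector. We write $\E[Z;\Ec]$ for the expectation of $Z$ times the indicator of $\Ec$. The letter $A$ denotes an $m\times n$ matrix with i.i.d.\ $N(0,1)$ entries, and
\[
r:=\max(m,n),\qquad s:=\max(\sigma_z^2,m,n),\qquad \kappa:=m^2/s^2\le1 .
\]
Throughout, $m,L,k\ge1$, $\sigma_z\ge0$, $0<\xmin<\xmax$ and $n\ge4$. The last condition loses nothing, since the statements of \citet{XJM} are asymptotic in $n$.

\subsection{Organization of the paper}

Section~\ref{sec:main} states the results and Section~\ref{sec:related} compares the proof with earlier work. The proof itself occupies Sections~\ref{sec:prelim}--\ref{sec:upper}: first the tools, then the lower bound, then the upper bound. The appendix contains two complements, on which the main theorems do not depend.

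\section{Main results}\label{sec:main}

\subsection{The signal classes}

Let $N_\delta(\Cc)$ be the least number of Euclidean balls of radius $\delta$ that cover $\Cc$. Our arguments apply whether or not the centers are required to lie in $\Cc$.

\begin{definition}[\citealp{XJM}]
For $a>0$ and $b\ge0$, the family $\Fc_{a,b,k,n}$ consists of the nonempty sets $\Cc\subset[\xmin,\xmax]^n$ such that $N_\delta(\Cc)\le(an^b/\delta)^k$ for $0<\delta\le an^b$.
\end{definition}

We have made the range of $\delta$ explicit. For larger $\delta$, no nonempty set satisfies the inequality.

\subsection{The minimax rate for independent $A_l$}

\begin{theorem}\label{thm:upper}
Let $\Cc\in\Fc_{a,b,k,n}$ and $L\le n^4k\log n$. Then, with $C$ depending only on $\xmin,\xmax,a,b$,
\[
R_2(\Cc)\le C\min\left(\frac{\max(\sigma_z^4,m^2,n^2)\,k\log n}{m^2nL},\,1\right).
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
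Let $a\ge\xmax-\xmin$ and $b\ge1$. Then, with $c>0$ depending only on $\xmin,\xmax$,
\[
\sup_{\Cc\in\Fc_{a,b,k,n}}R_2(\Cc)\ge c\min\left(\frac{\max(\sigma_z^4,m^2,n^2)\,\min(k\log n,n)}{m^2nL},\,1\right).
\]
\end{theorem}

These statements contain the two main theorems of \citet[Section~2.2]{XJM}.
\begin{enumerate}
\item Their upper bound is Theorem~\ref{thm:upper} under the stronger assumption $mL\le n^4k\log n$.
\item Their lower bound assumes in addition that $\log m=\Theta(\log n)$, that $\log L=O(\log n)$, and that for some $\varepsilon\in(0,1/2)$,
\begin{equation}\label{eq:old}
k\le n^{1-2\varepsilon},\qquad k\log n\le\kappa Ln^{1-\varepsilon}.
\end{equation}
Since $\log n\le n^{2\varepsilon}/(2\varepsilon)$, the first inequality gives $\min(k\log n,n)\ge2\varepsilon k\log n$. The second gives $k\log n/(\kappa nL)\le1$. Hence Theorem~\ref{thm:lower} yields the lower bound $2\varepsilon c\,k\log n/(\kappa nL)$, which is their conclusion.
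\end{enumerate}

\subsection{Interpretation}

\begin{remark}[Where the rate comes from]
Lemma~\ref{lem:test} shows that each look contributes an exponent of order $\kappa\|\xv-\xv'\|_2^2$ to the test between $\xv$ and $\xv'$. Lemma~\ref{lem:KL} shows that it contributes no more when $\xv'$ is constant and $\xv$ is a perturbation with the same energy. Equating $L\kappa\|\xv-\xv'\|_2^2$ with the entropy $k\log n$ gives the rate.
\end{remark}

\subsection{The fixed $A$ model}

Let $R_2^\dagger$ be the minimax risk when $A_1=\dots=A_L=A$. The same lemmas cover this model.

\begin{proposition}\label{prop:fixed}
Theorem~\ref{thm:lower} holds for $R_2^\dagger$. Under the assumptions of Theorem~\ref{thm:upper},
\[
R_2^\dagger(\Cc)\le C\min\left(\frac{k\log n}{m^2n}\Big(\frac{s^2}{L}+r\Big),\,1\right).
\]
\end{proposition}

The upper bound in \citet[Section~2.4]{XJM} has $s^2/m\ge r$ in place of $r$, so it follows as well.

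\section{Related works}\label{sec:related}

Likelihood methods for \eqref{eq:model} were analyzed by \citet{ZJM} for one look and by \citet{CJMMJ} for several. We compare our argument with the closest works and record what it borrows.

\begin{enumerate}
\item \emph{The original proof.} From \citet{XJM} we keep the central role of $\hs{ADA^\top}$ for diagonal $D$, and the use of perturbations with $\Tr D=0$ in the lower bound. The differences are as follows.
\begin{enumerate}
\item For the upper bound, they control the fluctuations of the log-likelihood uniformly over a net. This takes the Hanson--Wright inequality, a decoupling theorem for $U$-statistics, bounds on both extreme singular values, and perturbation estimates for inverse covariance matrices. We replace these steps by one Gaussian integral (Lemma~\ref{lem:laplace}) and a comparison of scalar densities. Our estimator maximizes the likelihood over a finite set, so we make no claim about their estimator, which maximizes it over $\Cc$.
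\item For the lower bound, they construct a packing and bound all pairwise divergences with high probability. For $m\ge n/4$ and small noise they use a second argument, based on sufficiency and on monotonicity of the risk in $m$ and $\sigma_z$. We need only the second moment of one matrix entry (Lemma~\ref{lem:KL}), and no packing.
\end{enumerate}

\item \emph{Later work on coherent imaging.} \citet{CYLJM} attain the rate with high probability by preconditioned gradient descent. They use one algorithm for $m\ge Cn$ and another for $Ck\log(en)\le m\le cn$, and in these regimes they remove the $L$-independent term for fixed $A$. \citet{LYCM} study a complex model with a fixed operator and unknown phase errors. Their upper bound has an $L$-independent term of the same form as ours. Both papers rely on \citet{XJM} for the lower bound on the signal error.

\item \emph{Support recovery from several measurement vectors.} This problem has the same covariance structure. \citet{TN} treat it with Chernoff and Fano bounds. \citet{KM} bound likelihood-ratio errors through R\'enyi divergences and the map $D\mapsto ADA^\top$, as we do at the start of Section~\ref{sec:upper}. \citet{RMT} average a Kullback--Leibler divergence over independent Gaussian matrices in their lower bound.

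\item \emph{General techniques.} Bounding risks through the Hellinger affinity goes back to \citet{LeCam}. We use the form for discrete models developed by \citet{BC} and \citet{Zhang}, with upper brackets as in \citet{WS}. Hypercube priors are due to \citet{Assouad}, and lower bounds by change of measure appear in \citet{Zhang}. The rotation in Lemma~\ref{lem:laplace} is a standard device for Gaussian chaos; see \citet{AG}.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

Dividing \eqref{eq:model} by $\xmax$ divides $\xmin$, $a$ and $\sigma_z$ by $\xmax$. This changes $s$ and the risk by factors bounded above and below in terms of $\xmax$. We therefore assume from now on that $\xmax=1$.

Let $\P_{\xv}$ and $\E_{\xv}$ refer to the data when the image is $\xv$. Given its forward operator $A$, a look has law $N(0,\Sigma_{\xv})$, where
\[
\Sigma_{\xv}:=\sigma_z^2I_m+A\diag(\xv^2)A^\top .
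\]
If $\sigma_z=0$ and $m>n$, these matrices are singular, but their common range is the column space of $A$. In that case densities, inverses and determinants are taken on this space, and nothing else changes.

\subsection{Results on divergences}

For probability measures $P,Q$ and a bounded measurable function $g$, the Donsker--Varadhan inequality states that
\begin{equation}\label{eq:DV}
\E_Pg\le\KL(P\,\|\,Q)+\log\E_Qe^g .
\end{equation}
It follows from Jensen's inequality applied to $g-\log(dP/dQ)$ under $P$. We also need two standard Gaussian estimates.

\begin{lemma}\label{lem:gauss}
Let $\Sigma,\Sigma'$ be positive definite, and let $f,f'$ be the densities of $N(0,\Sigma)$ and $N(0,\Sigma')$.
\begin{enumerate}
\item[(i)] If $\Sigma\succeq\Sigma'/2$, then $\KL(f\,\|\,f')\le\frac12\hs{\Sigma'^{-1/2}(\Sigma-\Sigma')\Sigma'^{-1/2}}^2$.
\item[(ii)] If $\Sigma,\Sigma'\preceq\tau I$, then $\int\sqrt{ff'}\le\exp\big(-\hs{\Sigma-\Sigma'}^2/(4\tau)^2\big)$.
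\end{enumerate}
\end{lemma}

\begin{proof}
(i) The divergence equals $\frac12\sum_i(\lambda_i-\log(1+\lambda_i))$, where $\lambda_i\ge-\frac12$ are the eigenvalues of the matrix inside the norm. On this range, $\lambda-\log(1+\lambda)\le\lambda^2$.

(ii) Put $S=(\Sigma+\Sigma')/2$ and $K=\frac12S^{-1/2}(\Sigma-\Sigma')S^{-1/2}$, so that $\Sigma$ and $\Sigma'$ are $S^{1/2}(I\pm K)S^{1/2}$. Then
\[
\int\sqrt{ff'}=\frac{\det(\Sigma\Sigma')^{1/4}}{\det(S)^{1/2}}=\det(I-K^2)^{1/4}\le e^{-\hs{K}^2/4},
\]
and $\hs{\Sigma-\Sigma'}\le2\tau\hs{K}$.
\end{proof}

\subsection{Results on Gaussian matrices}

For $u\ge0$ we have $\P(\|A\|_2>\sqrt m+\sqrt n+u)\le e^{-u^2/2}$ \citep[Theorem~II.13]{DS}. Taking $u=2\sqrt r$ gives
\begin{equation}\label{eq:norm}
\P(\Ec^c)\le e^{-2n},\qquad\text{where }\Ec:=\{\|A\|_2^2\le16r\}.
\end{equation}
The next lemma is the main step of the upper bound.

\begin{lemma}\label{lem:laplace}
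Let $D=\diag(\dv)$ with $\|\dv\|_\infty\le1$, and let $0<t\le1/(64r)$. Then
\[
\E\big[e^{-t\hs{ADA^\top}^2};\Ec\big]\le e^{-tm^2\|\dv\|_2^2/8}.
\]
\end{lemma}

\begin{proof}
Since $1+2\gamma\ge e^\gamma$ on $[0,1]$, a centered Gaussian vector $\boldsymbol\xi$ with covariance $\Gamma\preceq I$ satisfies
\begin{equation}\label{eq:integral}
\E e^{-\|\boldsymbol\xi\|_2^2}=\det(I+2\Gamma)^{-1/2}\le e^{-\E\|\boldsymbol\xi\|_2^2/2}.
\end{equation}
We will apply this twice, viewing matrices as vectors.

Let $A'$ be an independent copy of $A$. Then $B=(A+A')/\sqrt2$ and $G=(A-A')/\sqrt2$ are independent standard Gaussian matrices, and
\[
Y:=\sqrt{t/2}\,\big(ADA^\top-A'DA'^\top\big)=\sqrt{t/2}\,\big(BDG^\top+GDB^\top\big).
\]
We have $\hs{Y}^2\le t\hs{ADA^\top}^2+t\hs{A'DA'^\top}^2$. Also $\|B\|_2^2\le32r$ whenever $\|A\|_2^2$ and $\|A'\|_2^2$ are at most $16r$. Hence
\begin{equation}\label{eq:square}
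\Big(\E\big[e^{-t\hs{ADA^\top}^2};\Ec\big]\Big)^2\le\E\big[e^{-\hs{Y}^2};\|B\|_2^2\le32r\big].
\end{equation}

Fix $B$ with $\|B\|_2^2\le32r$. Then $Y$ is linear in $G$ and $\hs{Y}\le\sqrt{2t}\,\|B\|_2\hs{G}\le\hs{G}$, so $Y$ is centered Gaussian with covariance at most $I$. If $\uv_i$ and $\gv_i$ are the rows of $BD$ and $G$, then $Y_{ij}=\sqrt{t/2}\,(\langle\uv_i,\gv_j\rangle+\langle\uv_j,\gv_i\rangle)$. This has variance at least $\frac t2(\|\uv_i\|_2^2+\|\uv_j\|_2^2)$, including when $i=j$. Thus $\E[\hs{Y}^2\mid B]\ge tm\hs{BD}^2$, and by \eqref{eq:integral} the right side of \eqref{eq:square} is at most $\E e^{-tm\hs{BD}^2/2}$.

The entries of $\sqrt{tm/2}\,BD$ are independent centered Gaussians with variances $tmd_j^2/2\le1$, which add up to $tm^2\|\dv\|_2^2/2$. By \eqref{eq:integral} again, $\E e^{-tm\hs{BD}^2/2}\le e^{-tm^2\|\dv\|_2^2/4}$. Taking square roots finishes the proof.
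\end{proof}

\section{Proof of the lower bound in Theorem~\ref{thm:lower}}\label{sec:lower}

We place a hypercube of images around a constant image, and show that the data carry too little information to identify a random vertex.

\subsection{The signal class}\label{sec:class}

Let $p=\lfloor\frac12\min(k\log_2n,n)\rfloor\ge1$ and $q=\lfloor n/(2p)\rfloor\ge1$, so that $n/2\le2pq\le n$. Choose $\hv_1,\dots,\hv_p\in\{0,\pm1\}^n$ with disjoint supports, each having $q$ entries equal to $1$ and $q$ entries equal to $-1$. Set
\[
\theta=\frac{1+\xmin^2}{2},\qquad \eta=\min\left(\frac{1-\xmin^2}{4},\ \sqrt{\frac{p}{24\kappa nL}}\right),\qquad \xvb=\sqrt\theta\,\one .
\]
Let $\Cc\subset[\xmin,1]^n$ consist of the positive vectors $\xv_{\ov}$ given by
\[
\xv_{\ov}^2=\theta\one+\eta\sum_{i=1}^p\omega_i\hv_i,\qquad\ov\in\{-1,1\}^p .
\]
If $\delta\le a\sqrt n$, then $N_\delta(\Cc)\le2^p\le n^{k/2}\le(an^b/\delta)^k$. If $\delta>a\sqrt n$, then $\delta$ exceeds the diameter of $[\xmin,1]^n$ and $N_\delta(\Cc)=1$. Hence $\Cc\in\Fc_{a,b,k,n}$.

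\subsection{The average Kullback--Leibler divergence}

\begin{lemma}\label{lem:KL}
If $\xv^2=\theta\one+\dv$ with $\|\dv\|_\infty\le\frac14$ and $\sum_jd_j=0$, then $\KL(\P_{\xv}\,\|\,\P_{\xvb})\le6\kappa L\|\dv\|_2^2$.
\end{lemma}

\begin{proof}
Let $D=\diag(\dv)$ and $M=A^\top\Sigma_{\xvb}^{-1}A$. Since $\theta\ge\frac12$, we have $\Sigma_{\xv}\succeq\Sigma_{\xvb}/2$. The looks are independent given the forward operators, so the chain rule and Lemma~\ref{lem:gauss}(i) give
\[
\KL(\P_{\xv}\,\|\,\P_{\xvb})\le\frac L2\,\E\Tr(DMDM)=\frac L2\sum_{i,j}d_id_j\,\E M_{ij}^2=\frac L2\big(\E M_{11}^2-\E M_{12}^2\big)\|\dv\|_2^2 .
\]
The last step uses that the columns of $A$ are exchangeable and that $\sum_{i\ne j}d_id_j=-\|\dv\|_2^2$. It remains to show that $\E M_{11}^2\le12\kappa$.

Let $\Pi$ be the orthogonal projection onto the row space of $A$, a uniformly distributed subspace of dimension $\nu=\min(m,n)$. The singular value decomposition of $A$ shows that $0\preceq M\preceq2\Pi$ and $\sigma_z^2M\preceq A^\top A$. Now $\Pi_{11}$ is distributed as the sum of $\nu$ squared coordinates of a uniform unit vector in $\R^n$, and $(A^\top A)_{11}\sim\chi^2_m$. Therefore
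\[
\E M_{11}^2\le4\,\frac{\nu(\nu+2)}{n(n+2)}\le\frac{12\nu^2}{n^2}=\frac{12m^2}{r^2},\qquad
\sigma_z^4\,\E M_{11}^2\le m(m+2)\le3m^2 .
\]
Together these give $\E M_{11}^2\le12m^2/s^2$.
\end{proof}

\subsection{Conclusion of the proof}\label{sec:conclude}

Let $\xvh$ be any estimator. Clipping it to $[\xmin,1]^n$ does not increase its error, so we assume that it lies in this cube. Define $\widehat\omega_i=\langle\xvh^2,\hv_i\rangle/(2q\eta)$. The $\hv_i$ have squared norm $2q$ and are orthogonal to each other and to $\one$, so Bessel's inequality gives
\begin{equation}\label{eq:bessel}
4\|\xvh-\xv_{\ov}\|_2^2\ge\|\xvh^2-\xv_{\ov}^2\|_2^2\ge2q\eta^2\|\ovh-\ov\|_2^2 .
\end{equation}

Draw $\ov$ uniformly. Let $P$ be the joint law of $\ov$ and data drawn from $\P_{\xv_{\ov}}$. Let $Q$ be the joint law of $\ov$ and independent data drawn from $\P_{\xvb}$. By Lemma~\ref{lem:KL},
\[
\KL(P\,\|\,Q)=\E_{\ov}\KL(\P_{\xv_{\ov}}\,\|\,\P_{\xvb})\le6\kappa Ln\eta^2\le p/4 .
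\]
We apply \eqref{eq:DV} to
\[
g=\tfrac12\big(p-\|\ovh-\ov\|_2^2\big)=\langle\ov,\ovh\rangle-\tfrac12\|\ovh\|_2^2 .
\]
Averaging over $\ov$ first gives $\E_Qe^g=\E_Q\prod_i\cosh(\widehat\omega_i)e^{-\widehat\omega_i^2/2}\le1$. Hence $\E_Pg\le p/4$, that is, $\E_P\|\ovh-\ov\|_2^2\ge p/2$. By \eqref{eq:bessel},
\[
R_2(\Cc)\ge\frac{pq\eta^2}{4n}\ge\frac{\eta^2}{16}.
\]
Since $p\ge\frac14\min(k\log n,n)$, Theorem~\ref{thm:lower} follows. \qed

\section{Proof of the upper bound in Theorem~\ref{thm:upper}}\label{sec:upper}

We maximize the likelihood over a finite set. We first bound the error when the true image belongs to this set, and then choose the set so that the bound transfers to every image in $\Cc$.

\subsection{Maximum likelihood over a finite set}

Let $\Sc\subset[\xmin,1]^n$ be finite, and let $\xvh$ maximize the likelihood over $\Sc$, with ties broken in a fixed order. Put
\[
\Delta(\xv,\xv'):=10^{-4}\xmin^2\,\kappa\,\|\xv-\xv'\|_2^2 .
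\]

\begin{lemma}\label{lem:test}
For all $\xv,\xv'\in\Sc$, we have $\P_{\xv'}(\xvh=\xv)\le\exp\big(-L\Delta(\xv,\xv')+Le^{-n}\big)$.
\end{lemma}

\begin{proof}
Let $\rho(A)=\int\sqrt{ff'}$, where $f,f'$ are the densities of $N(0,\Sigma_{\xv})$ and $N(0,\Sigma_{\xv'})$. If $\xvh=\xv$, then the likelihood ratio of $\xv$ to $\xv'$ is at least $1$. Markov's inequality for the square root of this ratio gives
\begin{equation}\label{eq:markov}
\P_{\xv'}(\xvh=\xv\mid A_1,\dots,A_L)\le\prod_{l=1}^L\rho(A_l).
\end{equation}
Let $\dv=\xv^2-\xv'^2$ and $D=\diag(\dv)$, so that $\|\dv\|_\infty\le1$ and $\|\dv\|_2\ge2\xmin\|\xv-\xv'\|_2$. On $\Ec$ both covariance matrices are at most $17sI$, and Lemma~\ref{lem:gauss}(ii) gives
\begin{equation}\label{eq:rho}
\rho(A)\le\exp\big(-\hs{ADA^\top}^2/(68s)^2\big).
\end{equation}
Write $\Delta=\Delta(\xv,\xv')$. Lemma~\ref{lem:laplace} with $t=(68s)^{-2}$ yields $\E[\rho(A);\Ec]\le e^{-\Delta}$, because $2\cdot68^2<10^4$. Using $\rho\le1$, \eqref{eq:norm} and $\Delta\le n$, we obtain
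\[
\E\rho(A)\le e^{-\Delta}+e^{-2n}\le e^{-\Delta}(1+e^{-n})\le\exp(-\Delta+e^{-n}).
\]
Now take expectations in \eqref{eq:markov} and use the independence of the $A_l$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{sec:net}

\noindent\textbf{Choosing the finite set:} Let $\delta=\min(a,1)\,n^{-5}$ and take a minimal cover of $\Cc$ by balls of radius $\delta$. Replace each center $\boldsymbol v$ by the vector with entries $\min(v_j+\delta,1)$, and call the resulting set $\Sc$. Every ball meets $\Cc$, so $\Sc\subset[\xmin,1]^n$. Moreover, $\log|\Sc|\le k\log\big(\max(a,1)\,n^{b+5}\big)$. Fix $\xv_o\in\Cc$. By construction there is $\xvt\in\Sc$ with
\[
\xv_o\le\xvt\le\xv_o+2\delta\one .
\]

\noindent\textbf{Passing from $\xv_o$ to $\xvt$:} If $0<x\le\widetilde x$, the density of $N(0,x^2)$ is at most $\widetilde x/x$ times that of $N(0,\widetilde x^2)$. The data are a function of the $nL$ independent variables $x_{o,j}w_{l,j}$ and of $(A_l,\zv_l)_{l\le L}$, whose law does not depend on the image. Since $\widetilde x_j/x_{o,j}\le e^{2\delta/\xmin}$, we have the inequality of measures
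\begin{equation}\label{eq:dominate}
\P_{\xv_o}\le e^{2nL\delta/\xmin}\,\P_{\xvt}.
\end{equation}

\noindent\textbf{Bounding the risk:} By \eqref{eq:dominate} and Lemma~\ref{lem:test},
\[
\E_{\xv_o}e^{L\Delta(\xvh,\xvt)}\le e^{2nL\delta/\xmin}\sum_{\xv\in\Sc}e^{L\Delta(\xv,\xvt)}\,\P_{\xvt}(\xvh=\xv)\le|\Sc|\exp\Big(\frac{2nL\delta}{\xmin}+Le^{-n}\Big).
\]
The assumption $L\le n^4k\log n$ gives $nL\delta\le k\log n$ and $Le^{-n}\le5k\log n$. Jensen's inequality therefore yields $L\,\E_{\xv_o}\Delta(\xvh,\xvt)\le C_1k\log n$, with $C_1$ depending only on $\xmin,a,b$. Consequently,
\[
\frac1n\E_{\xv_o}\|\xvh-\xv_o\|_2^2\le\frac2n\E_{\xv_o}\|\xvh-\xvt\|_2^2+8\delta^2\le C\,\frac{k\log n}{\kappa nL},
\]
where we used $\delta^2\le\delta\le k\log n/(nL)$ and $\kappa\le1$. The left side is also at most $1$, since both vectors lie in $[\xmin,1]^n$. \qed

\appendix

\section{Proof of Proposition~\ref{prop:fixed}}

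Section~\ref{sec:lower} uses only the marginal law of each $A_l$, so the lower bound holds unchanged.

For the upper bound, discard all looks beyond the first $\lceil s^2/r\rceil$. It then suffices to prove the bound $Ck\log n/(\kappa nL)$ when $L\le2s^2/r$. In this range $t=L/(68s)^2\le1/(64r)$, so \eqref{eq:markov}, \eqref{eq:rho} and Lemma~\ref{lem:laplace} give
\[
\P_{\xv'}(\{\xvh=\xv\}\cap\Ec)\le\E[\rho(A)^L;\Ec]\le e^{-L\Delta(\xv,\xv')}.
\]
Choose $\Sc$ and $\xvt$ as in Section~\ref{sec:net}. Let $Z=L\Delta(\xvh,\xvt)$ on $\Ec$ and $Z=0$ otherwise. Inequality \eqref{eq:dominate} remains valid and gives $\E_{\xv_o}e^Z\le1+|\Sc|e^{2nL\delta/\xmin}$. As before, Jensen's inequality shows that $\Ec$ contributes at most $Ck\log n/(\kappa nL)$ to the risk. The loss is at most $1$, so $\Ec^c$ contributes at most $e^{-2n}\le n^{-5}\le k\log n/(\kappa nL)$. \qed

\section{The lower bound for piecewise constant images}

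\citet{XJM} obtain their lower bound from images with at most $k$ constant pieces. Lemma~\ref{lem:KL} handles this particular class too.

\begin{proposition}
Assume \eqref{eq:old}, $k\ge4$ and $n^\varepsilon\ge4$. The class of vectors in $[\xmin,1]^n$ with at most $k$ constant pieces has minimax risk at least $c\,\varepsilon k\log n/(\kappa nL)$, where $c>0$ depends only on $\xmin$.
\end{proposition}

\begin{proof}
Let $p=\lfloor k/4\rfloor$, $J=\lfloor n^\varepsilon\rfloor$ and $q=\lfloor n/(2pJ)\rfloor\ge n^{1-\varepsilon}/k$. Take vectors $\hv_{ij}$, $i\le p$, $j\le J$, supported on disjoint intervals, each consisting of $q$ entries $1$ followed by $q$ entries $-1$. Let $\ov$ be uniform among the arrays in $\{0,1\}^{p\times J}$ with exactly one $1$ in each row, regarded as vectors in $\R^{pJ}$. Set
\[
\xv_{\ov}^2=\theta\one+\eta\sum_{i,j}\omega_{ij}\hv_{ij},\qquad\eta^2=\frac{(1-\xmin^2)^2\log J}{48\kappa Lq}.
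\]
By \eqref{eq:old}, $\eta\le(1-\xmin^2)/4$. So $\xv_{\ov}$ lies in $[\xmin,1]^n$, and it has at most $3p+1\le k$ pieces.

Define $\ovh$, $P$ and $Q$ as in Section~\ref{sec:conclude}. Lemma~\ref{lem:KL} gives $\KL(P\,\|\,Q)\le12\kappa Lpq\eta^2\le\frac p4\log J$. The $J$ possible values of a row of $\ov$ are at mutual distance $\sqrt2$, so at most one of them is at squared distance less than $\frac12$ from the corresponding row of $\ovh$. Hence $g=-2(\log J)\|\ovh-\ov\|_2^2$ satisfies $\E_Qe^g\le(2/J)^p\le J^{-p/2}$. Now \eqref{eq:DV} gives $\E_P\|\ovh-\ov\|_2^2\ge p/8$, and by \eqref{eq:bessel} the risk is at least $pq\eta^2/(16n)$. The claim follows from $p\ge k/8$ and $\log J\ge\frac\varepsilon2\log n$.
\end{proof}

\end{document}
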